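# Partitioning 3-graphs into tight paths: the exact codegree thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** For large $n$, we prove that every $n$-vertex 3-graph with minimum codegree at least $\lfloor n/3\rfloor$ can be partitioned into two tight paths. This proves a conjecture of Han, and the bound is best possible for every large $n$. We also determine exactly how many tight paths are needed at every smaller minimum codegree, which solves Han's deficiency problem for large $n$.

## 1. Introduction

Let $H=(V,E)$ be a 3-graph on $n$ vertices. Write $N(uv)=\{w:uvw\in E\}$ and $\delta_2(H)=\min_{u\ne v}|N(uv)|$. A *path* always means a tight path: a sequence of distinct vertices in which every three consecutive vertices form an edge. Paths with at most two vertices are allowed and are called *trivial*. Let $p(H)$ be the least number of paths partitioning $V$.

Rödl, Ruciński and Szemerédi [10] proved that $\delta_2(H)\ge\lceil n/2\rceil-1$ implies $p(H)=1$ for large $n$. This is sharp by a construction of Katona and Kierstead [8]. Below this threshold, the best previous result known to us is Han's theorem [6]: for fixed $\alpha>0$ and large $n$, the condition $\delta_2(H)\ge(1/3+\alpha)n$ implies $p(H)\le2$. Han conjectured that $\delta_2(H)\ge n/3$ suffices. He also raised the weaker question of whether codegree $n/3+O(1)$ forces $p(H)=O(1)$.

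**Theorem 1.** *The following hold for all sufficiently large $n$.*

**(A)** *If $\delta_2(H)\ge\lfloor n/3\rfloor$, then $V$ can be partitioned into two nontrivial paths.*

**(B)** *If $\delta_2(H)\ge n/3-2$, then $p(H)\le3$.*

For $0\le d\le n-2$, let $p(n,d)$ be the maximum of $p(H)$ over all $n$-vertex $H$ with $\delta_2(H)\ge d$.

**Corollary 2.** *For all sufficiently large $n$,*
$$
p(n,d)=\begin{cases}
\max\{3,\lceil (n-3d)/2\rceil\}, & d<\lfloor n/3\rfloor,\\
2, & \lfloor n/3\rfloor\le d\le\lceil n/2\rceil-2,\\
1, & d\ge\lceil n/2\rceil-1.
\end{cases}
$$

Let $H*K_t$ be obtained by adding $t$ new vertices and all triples meeting them. For $t\ge1$, it has a tight Hamilton cycle if and only if $p(H)\le t$. Thus Corollary 2 solves the codegree version, posed in [6], of the deficiency problem of Nenadov, Sudakov and Wagner [9]. For $d\le n/3$, the answer was previously known up to an additive $o(n)$ [6].

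*Proof of Corollary 2.* The last two cases follow from (A) and [8, 10]. Let $d<\lfloor n/3\rfloor$ and $s=\max\{0,\lceil(n-3d)/2\rceil-3\}$. Then $\delta_2(H*K_s)\ge d+s\ge(n+s)/3-2$. Applying (B) and deleting the new vertices gives $p(H)\le s+3$.

The lower bounds come from two constructions in [6]. First take all triples meeting a fixed $d$-set. Here $t$ disjoint paths cover at most $3d+2t$ vertices.

Next take a partition $V_0,V_1,V_2$ that is as equal as possible, and all triples of the types $V_iV_iV_{i+1}$, with indices modulo 3. The minimum codegree is $\lfloor n/3\rfloor-1$, and each path uses edges of only one type. Two paths therefore miss a type, say $V_0V_0V_1$, and cover at most $|V_2|/2+O(1)$ vertices of $V_0$. ∎

**Method and credit.** Section 3 divides the ordered pairs into robustly connected classes. Sections 5 and 7 treat two extremal configurations, and Section 6 treats all other hypergraphs by absorption. The absorbers and the lattice approach in Section 6 follow Han [6], and the matching argument in Lemma 10 follows [7]. Chen, Han and Liu [1] use connection classes, and short paths switching between them, at codegree $(1/3+\alpha)n$. There are at most two classes in their setting. Near $n/3$ there can be five, and the main new work is the exact analysis of this situation in Section 7.

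## 2. Conventions and tools

Suppose that (A), or (B), fails for infinitely many $n$, and choose a counterexample $H$ for each such $n$. Put $m=\lfloor n/3\rfloor$ in case (A) and $m=\lceil n/3\rceil-2$ in case (B). Then $\delta_2(H)\ge m$, and
$$
n\le3m+2\ \text{ in case (A)},\qquad n\le3m+6\ \text{ in case (B)}.
$$

Fix a nonprincipal ultrafilter on this set of integers $n$. All objects depend on $n$, and all statements and limits are taken along the ultrafilter. Constants do not depend on $n$, and *bounded* means of size $O(1)$. We use two consequences.

- Every nonnegative quantity is either $o(1)$ or $\Omega(1)$.
- An $\Omega$-bound that holds for every choice of a member of a family holds uniformly over the family, since we may choose the worst member for each $n$.

*Almost all* means a proportion $1-o(1)$. *Generic* vertices are boundedly many vertices chosen independently at random from specified sets of size $\Omega(n)$, after all previously named objects. We may assume of them any finitely many properties that have probability $1-o(1)$.

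We use Azuma's inequality for random subsets and orderings, the weak hypergraph regularity lemma [2], and the following facts.

**Mycroft's proposition** (see [4]). If $\delta_2(H)\ge\lfloor n/3\rfloor$, then $H$ has at most two tight components. These are the components of the graph on $E$ in which two edges are adjacent when they share two vertices.

**Ghouila-Houri's theorem** [5]. A digraph on $t$ vertices with all in- and out-degrees at least $t/2$ has a directed Hamilton cycle.

**Supersaturation** (see [3]). For constants $a_1,\dots,a_k$, a subset of $V^k$ of size $\Omega(n^k)$ contains $\Omega(n^{a_1+\dots+a_k})$ products $A_1\times\dots\times A_k$ with $|A_i|=a_i$.

**Selection.** Fix constants $K$, $c>0$ and $0<\gamma\le1/(2K)$, and let $V'\subseteq V$ have size at least $n/2$. Suppose we are given polynomially many families, each containing at least $cn^K$ tuples of $K$ distinct vertices of $V'$. Then there are $\lfloor\gamma n\rfloor$ disjoint $K$-tuples in $V'$ that include at least $c\gamma n/2$ members of each family. To see this, cut an initial piece of a random ordering of $V'$ into $K$-tuples.

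**Line observation.** Let $F\subseteq A_1\times A_2\times A_3$. Suppose that in each direction almost every axis-parallel line is almost contained in $F$ or almost disjoint from $F$. Then $F$ has density $o(1)$ or $1-o(1)$. Indeed, resampling the three coordinates of a random point one at a time changes its membership of $F$ with probability $o(1)$.

We call $H$ **space-extremal** if some $\lceil2n/3\rceil$ vertices span $o(n^3)$ edges. We call $H$ **modular** if there is a partition $V_0,V_1,V_2$ into sets of size $n/3+o(n)$ such that almost every edge lies inside a part or meets all three parts. In a modular $H$, the codegree condition forces almost all triples of these two kinds to be edges.

## 3. Classes, colours and links

Let $\Gamma$ be a set of size $N\to\infty$, and let $\omega:\Gamma^2\to[0,1]$. Extend $\omega$ to sets by summation. Suppose that
$$
\omega(x,\Gamma)=\omega(\Gamma,x)\ge\delta N\quad\text{for all }x\in\Gamma,
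$$
where $\delta>0$ is constant. Call $A\subseteq\Gamma$ *closed* if $\omega(A,\Gamma\setminus A)=o(N^2)$.

**Lemma 3.** *There is a partition of $\Gamma$ into boundedly many closed parts of size $\Omega(N)$ with the following properties.*

*(a) Every closed set differs from a union of parts by $o(N)$ elements.*

*(b) For each constant $\varepsilon>0$ there are constants $L,c>0$ such that the following holds. If $C$ is a part and $\omega(x,C),\omega(C,y)\ge\varepsilon N$, then for some $1\le\ell\le L$ there are at least $cN^\ell$ sequences $x=z_0,z_1,\dots,z_{\ell+1}=y$ with all $\omega(z_i,z_{i+1})\ge c$.*

*Proof.* Since $\omega(A,\Gamma\setminus A)=\omega(\Gamma\setminus A,A)$, complements and intersections of closed sets are closed. A closed set $A$ satisfies $|A|^2\ge\delta N|A|-o(N^2)$, so its size is $o(N)$ or at least $(\delta-o(1))N$. Take a partition into the largest possible number of closed sets of size $\Omega(N)$. Maximality gives (a).

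By (a), there is a constant $0<\kappa\le\varepsilon$ such that $\omega(A,C\setminus A)\ge\kappa N^2$ whenever $A\subseteq C$ and $|A|,|C\setminus A|\ge\varepsilon N/4$. Draw an arc wherever $\omega\ge\kappa/2$. Then $x$ has at least $\varepsilon N/2$ out-neighbours in $C$, and $y$ has at least $\varepsilon N/2$ in-neighbours in $C$.

Let $A_1$ be the out-neighbourhood of $x$ in $C$. Obtain $A_{j+1}$ from $A_j$ by adding all elements of $C$ with at least $\kappa N/4$ in-neighbours in $A_j$. While $|C\setminus A_j|\ge\varepsilon N/4$, this adds at least $\kappa N/4$ elements. Hence, for some $j\le4/\kappa+1$, the element $y$ has at least $\varepsilon N/4$ in-neighbours in $A_j$. Counting walks from $x$ by induction on $j$, and pigeonholing their lengths at each step, gives (b). ∎

Apply Lemma 3 to the ordered pairs of distinct vertices, with
$$
\omega((a,b),(c,d))=\frac{m}{|N(bc)|}\quad\text{if }abc,bcd\in E,
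$$
and weight zero otherwise. The total weights into and out of $(a,b)$ both equal $m|N(ab)|$, and all nonzero weights lie in $[1/4,1]$. Call the resulting parts **classes**.

Reversing pairs preserves closedness. By (a), the reverse of a class $\alpha$ therefore agrees with a class $\alpha^*$ up to $o(n^2)$ pairs. We call $\{\alpha,\alpha^*\}$ a **colour**; possibly $\alpha=\alpha^*$.

If $abcd$ is a path, then $(c,d)$ is a *forward extension* of $(a,b)$, and $(a,b)$ is a *backward extension* of $(c,d)$. A pair **leads to** $\alpha$ if it has $\Omega(n^2)$ forward extensions in $\alpha$. It **comes from** $\alpha$ if it has $\Omega(n^2)$ backward extensions in $\alpha$. Every pair has at least $m(m-1)$ extensions in each direction, so it comes from some class and leads to some class.

A path with at least two vertices goes *from $\alpha$ to $\beta$* if its first pair comes from $\alpha$ and its last pair leads to $\beta$. Its reverse then goes from $\beta^*$ to $\alpha^*$.

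A pair in $\alpha$ is **good** if it has at least $n^2/10$ extensions in $\alpha$ in each direction, and its reverse lies in $\alpha^*$ and has the same property for $\alpha^*$. Since classes are closed, almost all pairs are good. A good pair and its reverse have the same colour.

An edge is **good** if all its pairs are good and, for each ordering $abc$ of it, the pairs $(a,b),(b,c),(c,a)$ lie in one class. Almost all edges are good. Otherwise there would be classes $\alpha\ne\beta$ and $\Omega(n^3)$ ordered edges $abc$ with $(a,b)\in\alpha$ and $(c,a)\in\beta$. Supersaturation would give $\Omega(n^4)$ paths $abca'$ with $(a,b)\in\alpha$ and $(c,a')\in\beta$, contradicting closedness.

**Lemma 4.** *Let $\pi,\pi'$ be disjoint ordered pairs such that $\pi$ leads to $\alpha$ and $\pi'$ comes from $\alpha$. Then for some constant $\ell$ there are $\Omega(n^\ell)$ paths $\pi v_1\dots v_\ell\pi'$. There are constants $L,c>0$ such that, for all disjoint good pairs in a common class, we may take $\ell\le L$ and obtain at least $cn^\ell$ paths.*

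*Proof.* Concatenate the pairs in the sequences given by Lemma 3(b). Only $O(n^{\ell-1})$ of the resulting vertex sequences repeat a vertex. ∎

A **link** is a bounded path from $\alpha$ to $\beta$, where $\alpha$ and $\beta$ have different colours. We regard $\alpha,\beta$ as part of the data. The **type** of the link is the set of their two colours.

**Lemma 5.** *Let $S\subseteq V$ be bounded. Suppose the colours are partitioned into groups so that no link in $H-S$ joins different groups. Then there is a map $\chi$ from the unordered pairs of $V\setminus S$ to the groups such that:*

- *if a pair, in either order, comes from or leads to $\alpha$, then $\chi$ assigns it the group containing the colour of $\alpha$;*
- *$\chi$ is constant on the three pairs of every edge of $H-S$.*

*In case (A), if $S=\emptyset$, there are at most two groups.*

*Proof.* An ordered pair is itself a path, so all classes that it comes from or leads to belong to one group. Its reverse gives the same group. This defines $\chi$. For an edge $uvw$, the path $uvw$ shows that $\chi(uv)=\chi(vw)$. Every group is attained on good pairs, so the last assertion follows from Mycroft's proposition. ∎

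**Lemma 6.** *If there are at least four colours, then $H$ is modular.*

*Proof.* Choose $\eta=o(1)$ so that all but $\eta^2n^2$ pairs lie in at least $(1/3-\eta)n$ good edges. Call these pairs *nice*. Let $V'$ be the set of vertices lying in at most $\eta n$ pairs that are not nice, so $|V\setminus V'|=o(n)$. A vertex *sees* a colour if it lies in a nice pair of that colour. It then lies in at least $n/3-o(n)$ pairs of that colour.

Suppose that some $v\in V'$ sees three colours. Its neighbourhoods in these colours give, after adding $o(n)$ vertices, a partition $V_0,V_1,V_2$ into sets of size $n/3+o(n)$. Almost all pairs at $v$ are nice, so almost all pairs inside each part have the corresponding colour. Let $T$ be a fourth colour. Almost all of the $\Omega(n^3)$ good edges of colour $T$ meet all three parts. Hence almost every pair of colour $T$ forms such an edge with almost every vertex of the third part. By the line observation, almost all pairs between different parts have colour $T$.

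Otherwise every vertex of $V'$ sees one or two colours. Group these vertices by the set of colours they see, and discard groups of size $o(n)$. Any two remaining colour sets intersect, since a nice pair joins the two groups. Each colour is seen by at least $n/3-o(n)$ vertices, so these sets cover all colours. An intersecting family of sets of size at most two that covers at least four points has a common point; call this colour $T$.

The other colours are seen by almost disjoint sets of at least $n/3-o(n)$ vertices. So there are exactly three other colours, and we obtain a partition $V_0,V_1,V_2$ into sets of size $n/3+o(n)$. Again, almost all pairs inside each part have the corresponding colour, and almost all other pairs have colour $T$.

Good edges are monochromatic, so in both cases $H$ is modular. ∎

## 4. Spanning paths in almost complete hypergraphs

**Lemma 7.** *Let $A_1,A_2,A_3\subseteq V$ have size $\Omega(n)$, any two being equal or disjoint. Put $A_{i+3}=A_i$, $A=A_1\cup A_2\cup A_3$ and $N=|A|$. Suppose that:*

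*(i) almost all triples in $A_1\times A_2\times A_3$ are edges;*

*(ii) every $v\in A_i$ forms an edge with $\Omega(n^2)$ pairs in $A_{i+1}\times A_{i+2}$;*

*(iii) each set $A_i$ occurs exactly $|A_i|$ times in the list $A_1,\dots,A_N$.*

*Let $Q,Q'$ be disjoint, possibly empty, paths outside $A$. Suppose that $Qxy$ is a path for $\Omega(n^2)$ pairs $(x,y)\in A_1\times A_2$, and that $xyQ'$ is a path for $\Omega(n^2)$ pairs $(x,y)\in A_{N-1}\times A_N$. Then $A$ has an ordering $v_1,\dots,v_N$ such that $Qv_1\dots v_NQ'$ is a path.*

*Proof.* By splitting equal sets at random into pieces of the sizes required by (iii), we may assume that the three sets are disjoint.

Call the elements of $A_1\times A_2\times A_3$ *blocks*. Two blocks $e,f$ are *compatible* if both concatenations $ef$ and $fe$ are paths. By (i), we can choose $\theta=o(1)$ so that:

- almost all blocks are *flexible*, meaning compatible with all but $\theta n^3$ blocks;
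- almost all vertices are *normal*, meaning contained in at most $\theta n^2$ blocks that are not flexible.

Let $\rho\in\{0,1,2\}$ be the residue of $N$ modulo 3. Choose disjoint paths $Qe^*$ and $f^*u_1\dots u_\rho Q'$, where $e^*,f^*$ are flexible and $u_i\in A_i$.

For every $v\in A$ there are $\Omega(n^8)$ paths $egf$ consisting of three blocks, with $v\in g$ and $e,f$ flexible. Indeed, (ii) and supersaturation give $\Omega(n^4)$ choices of the two vertices on each side of $v$ that make the three triples through $v$ edges. Every other requirement fails for only $o(n^8)$ choices. Greedily cover the $o(n)$ unused abnormal vertices by disjoint paths of this form, each containing one abnormal vertex.

Partition the remaining vertices into blocks at random. With high probability, only $o(n)$ of these blocks are not flexible, and every flexible block in $A_1\times A_2\times A_3$ is compatible with all but $o(n)$ of them.

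For each chosen block $(a,b,c)$ that is not flexible, take two untouched flexible chosen blocks $(a',b',c')$ and $(a'',b'',c'')$ such that
$$
(a,b',c''),\qquad(a'',b,c'),\qquad(a',b'',c)
$$
are flexible. Replace the three old blocks by these. Almost every choice works, because $a,b,c$ are normal.

Form a digraph whose vertices are the resulting blocks, the nine-vertex paths, and one special vertex with first block $f^*$ and last block $e^*$. Draw an arc when the last block of one is compatible with the first block of the other. Every vertex has almost all others as both in- and out-neighbours. Ghouila-Houri's theorem gives a Hamilton cycle, and cutting it at the special vertex gives the required path. ∎

## 5. $H$ is not space-extremal

Suppose that a set $Y_0$ of size $\lceil2n/3\rceil$ spans $o(n^3)$ edges. By the codegree condition, almost every triple with exactly two vertices in $Y_0$ is an edge.

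Put $\varepsilon=10^{-4}$. Let $X$ be the set of vertices forming an edge with at least $\varepsilon n^2$ unordered pairs in $Y_0$, and let $Y=V\setminus X$. Then $|Y\triangle Y_0|=o(n)$, and each $y\in Y$ lies in at most $2\varepsilon n^2$ edges inside $Y$. Summing $|N(yy')|$ over $y'\in Y$ shows that $y$ forms an edge with all but at most $5\varepsilon n^2$ pairs in $X\times Y$.

Define the *excess* of a vertex set or path by $\operatorname{ex}(A)=|A\cap Y|-2|A\cap X|$. By Lemma 7, with the pattern $Y,Y,X$ or $X,Y,Y$, every set of $n-o(n)$ vertices with excess in $[-2,2]$ spans a path. Put $h=m-|X|$, so $|h|=o(n)$.

**Claim.** *If $g\le3h+4$ is an integer with $|g|=o(n)$, then there is a nontrivial path $P$ on $o(n)$ vertices with $|\operatorname{ex}(P)-g|\le2$.*

*Proof.* For $|g|\le4$, use a generic path of the form $XYYX$ or $YYXYY$.

Let $g\le-5$. There are $\Omega(n^3)$ edges of one of the types $XXX$ and $XXY$. Repeatedly deleting the edges at pairs of small positive codegree, and then extending greedily, gives a path on $\Omega(n)$ vertices using only that type. Any three consecutive vertices on it have excess $-6$ or $-3$. Take its shortest initial subpath with at least three vertices and excess at most $g+2$.

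Let $g\ge5$, so $h\ge1$. Call a pair in $Y$ *rich* if it has at least $n/10$ neighbours in $X$. Any other pair in $Y$ has at least $n/5$ neighbours in $Y$. So each $y\in Y$ lies in at most $20\varepsilon n$ pairs in $Y$ that are not rich.

Every pair in $Y$ has at least $h$ neighbours in $Y$, so $Y$ spans at least $hn^2/14$ edges. Any $15h$ vertices meet at most $30\varepsilon hn^2$ of these. We can therefore greedily find $3h$ disjoint paths in $Y$, each with three to five vertices and with rich end pairs: take an unused edge, and extend each end that is not rich by one vertex that creates a rich pair.

A rich pair has at least $(n/10)|Y|-5\varepsilon n^2-O(n)=\Omega(n^2)$ forward extensions in $X\times Y$. Almost all $XYY$ triples are edges, so two disjoint rich pairs are joined by $\Omega(n^4)$ connectors of the form $XYYX$. Join the $3h$ paths greedily in this way. The resulting path has excess at least
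$$
9h-2(3h-1)=3h+2\ge g-2.
$$
Adding a vertex raises the excess by at most one, so some initial subpath has excess exactly $g-2\ge3$. ∎

In case (A), apply the claim with $g=\operatorname{ex}(V)=n-3|X|\le3h+2$. In case (B), apply it with $g=\operatorname{ex}(V)-2\le3h+4$, and take two unused vertices of $Y$ as a trivial path. In both cases the remaining vertices span one path, contradicting the choice of $H$.

## 6. $H$ is modular

Suppose that $H$ is not modular. By Lemma 6 there are at most three colours. By Section 5 there is a small constant $\xi>0$ such that every set of at least $(2/3-\xi)n$ vertices spans at least $\xi n^3$ edges.

A **segment** is a path on at least four vertices whose first and last pairs are good and lie in the same class. Every path on at least four vertices with only good edges is a segment.

### 6.1. Divisibility

Apply Lemma 3 to $V$ with
$$
\omega(u,v)=n^{-2}\,|\{(a,b):abu,abv\in E\}|,
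$$
obtaining parts $X_1,\dots,X_q$. After moving $o(n)$ vertices, every vertex has weight $\Omega(n)$ to its own part. Thus Lemma 3(b) applies uniformly to any two vertices in one part.

Closedness says that
$$
\sum_{a,b}|N(ab)\cap X_i|\,|N(ab)\setminus X_i|=o(n^4).
$$
So for almost every pair, all but $o(n)$ of its neighbours lie in one part. Each part meets $\Omega(n^3)$ edges, so each has size at least $n/3-o(n)$. In particular $q\le3$.

The *vector* of a vertex set $R$ is $(|R\cap X_i|)_{i\le q}$. A vector is *robust* if it is the vector of $\Omega(n^3)$ edges. Let $\mathcal L\subseteq\mathbb Z^q$ be the lattice generated by the robust vectors.

For each colour, choose a vector shared by $\Omega(n^3)$ good edges of that colour. A **tail** for the colour is a six-vertex path of such edges. By supersaturation, tails can be chosen to avoid any bounded set.

**Lemma 8.** *Take disjoint tails, one for each colour, and specify one end of each. For every set $R$ disjoint from the tails, we can move at most two vertices from each specified end into $R$ so that the vector of $R$ lies in $\mathcal L$.*

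*Proof.* If $\mathcal L$ contains every vector whose coordinate sum is divisible by 3, one tail suffices. This covers $q=1$.

Let $q=2$. Among any two consecutive members of $(3,0),(2,1),(1,2),(0,3)$, at least one is robust, by the codegree condition. If two consecutive members are robust, the first paragraph applies. Otherwise, up to symmetry, the robust vectors are exactly
$$
(2,1),\quad(0,3).\tag{1}
$$

Let $q=3$. Then almost every neighbourhood differs from a part by $o(n)$ vertices. By the line observation, almost all or almost none of the triples in each $X_i\times X_j\times X_k$ are edges. Hence each multiset $\{i,j\}$ is contained in exactly one robust vector. If $(1,1,1)$ were robust, $H$ would be modular. So, up to relabelling, the robust vectors are exactly
$$
(2,1,0),\quad(0,2,1),\quad(1,0,2).\tag{2}
$$

In both (1) and (2), no two robust vectors contain the same multiset $\{i,j\}$. The pairs whose multiset is contained in a given robust vector therefore form a closed, reversal-invariant set. By Lemma 3(a), this set is a union of colours up to $o(n^2)$ pairs. Thus every robust vector is the edge vector of some tail.

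In (1), $\mathcal L=\{(x,y):2\mid x,\ 3\mid x+y\}$. Use a $(2,1)$-tail to correct the parity of $x$, and then a $(0,3)$-tail to correct the sum.

In (2), $\mathcal L$ has index 9 and is the kernel of $(x,y,z)\mapsto x-2y+4z\pmod 9$. Moving zero, one or two vertices from a tail gives a three-term arithmetic progression of residues. The differences for the three vectors are $1,-2,4$. The sum of three such progressions is all of $\mathbb Z_9$. ∎

### 6.2. Absorbers and an almost-cover

A family of disjoint segments *absorbs* a triple disjoint from it if the segments can be replaced by disjoint paths, with the same respective end pairs, that cover exactly the old vertices and the triple.

**Lemma 9.** *There are constants $s,c>0$ with the following property. Call a list of one four-vertex segment and $s$ five-vertex segments, all disjoint, a gadget. Every triple with a robust vector is absorbed by at least $cn^{4+5s}$ gadgets.*

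*Proof.* Suppose that $\omega(z,z')=\Omega(1)$. Then $\Omega(n^2)$ good pairs from one class form edges with both $z$ and $z'$. Supersaturation gives $\Omega(n^4)$ quadruples $(a,b,a',b')$ such that both $abza'b'$ and $abz'a'b'$ are segments.

Let $\{v_1,v_2,v_3\}$ have a robust vector. Supersaturation, applied to the good edges with this vector, gives $\Omega(n^7)$ choices of vertices such that
$$
x_2x_3y_1y_2\quad\text{and}\quad x_2x_3u_1u_2u_3y_1y_2
$$
are segments and each $u_i$ lies in the same part as $v_i$.

For each $i$, choose a sequence $v_i=z_0,\dots,z_{\ell_i+1}=u_i$ as in Lemma 3(b). For $1\le j\le\ell_i+1$, choose a five-vertex segment with middle vertex $z_j$ in which $z_{j-1}$ can replace $z_j$. When they are disjoint and avoid the triple, these segments together with $x_2x_3y_1y_2$ absorb it: perform all the replacements, and insert the freed vertices $u_1,u_2,u_3$ into the four-vertex segment.

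After pigeonholing the lengths $\ell_i$, there are $\Omega(n^{4+5\sum(\ell_i+1)})$ choices, of which a negligible number repeat a vertex. Pad with arbitrary five-vertex segments to reach a common value of $s$. ∎

**Lemma 10.** *Let $\eta>0$ be constant and let $U\subseteq V$ satisfy $|U|\ge(1-\xi/20)n$. Then at most $\eta n$ disjoint segments in $U$ cover all but at most $\eta n$ vertices of $U$.*

*Proof.* Choose $\varepsilon\ll d\ll\eta,\xi$, and apply the weak regularity lemma to the good edges inside $U$. We obtain a bounded number $t\ge1/\varepsilon$ of equal clusters covering all but $\varepsilon n$ vertices. All but $\varepsilon t^3$ triples of clusters are regular, meaning that passing to subsets of relative size at least $\varepsilon$ changes the density by at most $\varepsilon$.

Let $G$ be the 3-graph of regular triples with density at least $d$. Counting edges gives two properties:

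- all but $3\sqrt\varepsilon\,t^2$ pairs have codegree at least $(1/3-\xi/10)t$ in $G$;
- every set of at least $(2/3-\xi/2)t$ vertices of $G$ spans an edge.

Let $M$ be a maximum matching of $G$, and suppose it misses more than $\eta t/2$ vertices. Choose $k=\lceil20/\xi\rceil$ disjoint uncovered pairs of codegree at least $(1/3-\xi/10)t$. All their neighbours lie in $V(M)$. Let $D$ be the set of vertices that are neighbours of at least three of these pairs. Then
$$
k(1/3-\xi/10)t\le k|D|+2t,
$$
so $|D|\ge(1/3-\xi/5)t$.

By maximality, no edge of $M$ contains two vertices of $D$. The other $2|D|$ vertices of the $M$-edges meeting $D$ therefore span an edge $e$. Remove the at most three $M$-edges meeting $e$, add $e$, and match the freed vertices of $D$ to distinct uncovered pairs. This enlarges $M$, a contradiction.

In each triple of $M$, repeatedly remove complete tripartite 3-graphs with parts of size $\lceil1/\eta\rceil$, until less than an $\varepsilon$-proportion remains. Each of them is spanned by a segment. ∎

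### 6.3. The construction

In case (A) with three colours, Lemma 5 provides a link. Extend it by two vertices at each end so that its end pairs are good and lie in classes $\alpha,\beta$ of different colours. In all other cases no link is needed.

Choose one class of each colour, including $\alpha$ and $\beta$ if there is a link. We orient every segment so that its end pairs lie in a chosen class. Fix disjoint tails avoiding the link. Choose constants
$$
\eta\ll\gamma_3\ll\gamma_2\ll\gamma_1\ll c,\,1/L,\,1/s,\,\xi,
$$
where $c$ works in both Lemma 4 and Lemma 9. Each of the following four steps uses new vertices.

1. By selection, choose at most $\gamma_1n$ disjoint gadgets so that every triple with a robust vector is absorbed by at least $c\gamma_1n/4$ of them. Using Lemma 4, greedily join their segments into at most one segment per colour. This uses $O(\gamma_1n)$ vertices.
2. By selection, choose a reservoir of $\lfloor\gamma_3n\rfloor$ disjoint $L$-tuples. We require that any two disjoint good pairs in a common class can be joined through initial pieces of at least $c\gamma_3n/4$ of these tuples.
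3. Set aside a set $B$ consisting of $\lfloor\gamma_2n\rfloor$ disjoint triples of each robust vector.
4. Apply Lemma 10 to the remaining vertices.

Use the reservoir to join the segments of each colour into one path. If there is a link, use it to join two of these paths. Order the segments so that every tail lies at an end of a resulting path. This needs at most $\eta n+O(1)$ connections. We obtain at most two paths in case (A), and at most three in case (B).

Let $R$ be the set of uncovered vertices outside $B$. Trim the tails by Lemma 8 so that the vector of $R$ lies in $\mathcal L$. Then $|R|\le(L\gamma_3+\eta)n+6$.

Only finitely many sets of robust vectors are possible. So the vector of $R$ is an integer combination of robust vectors with coefficients of absolute value at most $C|R|$, for an absolute constant $C$. Adding $B$ makes all coefficients nonnegative. Thus $R\cup B$ splits into at most $11\gamma_2n$ triples with robust vectors, and we absorb them with distinct gadgets.

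The paths now partition $V$; if there is only one, split it in half. This contradicts the choice of $H$. Hence $H$ is modular.

## 7. The modular case

Let $V_0,V_1,V_2$ be the parts, with indices modulo 3. Whenever $i,j,k$ appear together, $\{i,j,k\}=\{0,1,2\}$. The symbols $x_i,x_i'$ always denote generic vertices of $V_i$.

The three sets $V_i\times V_i$ and the two sets
$$
T^+=\bigcup_iV_i\times V_{i+1},\qquad T^-=\bigcup_iV_{i+1}\times V_i
$$
are closed. Almost all triples inside a part or across all three parts are edges, so none of these sets splits into two closed sets of size $\Omega(n^2)$. Up to $o(n^2)$ pairs, they are therefore the classes. We call the classes $0,1,2,T^+,T^-$, and the colours $0,1,2,T$.

A vertex is **$ij$-dense**, where $i=j$ is allowed, if it forms an edge with $\Omega(n^2)$ pairs in $V_i\times V_j$.

### 7.1. A bounded set meets all links

A bounded set $D$ **supports** a type $\{a,b\}$ if, for all classes $\alpha,\beta$ of colours $a,b$ respectively, and every bounded set $B$ disjoint from $D$, there is a link from $\alpha$ to $\beta$ avoiding $B$. By reversal, the order of $a,b$ does not matter.

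**Lemma 11.** *In case (B) there are no links. In case (A), if $D$ supports a type $\tau$, then every link avoiding $D$ has type $\tau$.*

*Proof.* Suppose otherwise. In case (B) we have one link, and in case (A) we have two disjoint links of different types. Regard their types as edges of a graph on the four colours. This graph is a disjoint union of three graph paths in case (B), and of two in case (A).

Orient the links along these graph paths. If two links share a colour, we can arrange that one leads to, and the other comes from, the same class of that colour. This is possible because $D$ supplies a link with any prescribed classes.

Partition the vertices outside the links into sets $B_i,C_i$ for $i=0,1,2$, so that every vertex of $B_i$ is $jk$-dense and every vertex of $C_i$ is $ii$-dense. Almost every vertex of $V_i$ may go into either $B_i$ or $C_i$, and each of the $o(n)$ exceptional vertices may go into at least one of the six sets. Place the exceptional vertices first. Then distribute the others at random, with prescribed sizes $|B_i|=n/6+O(1)$.

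Apply Lemma 7 once for each colour, with its incident links as $Q$ and $Q'$. For colour $i$, use $C_i,C_i,C_i$. For colour $T$, use $B_0,B_1,B_2$ in the cyclic order of the relevant class. Here we choose $A_1$ to suit $Q$, choose $N$ modulo 3 to suit $Q'$, and prescribe the sizes $|B_i|$ to satisfy (iii).

This partitions $V$ into three paths in case (B), and two in case (A), a contradiction. ∎

**Lemma 12.** *There is a bounded set $S$ such that $H-S$ has no links. In case (B) we may take $S=\emptyset$.*

*Proof.* Only case (A) needs proof. Write $\alpha\Rightarrow\beta$ if, for every bounded set $B$, there is a bounded path from $\alpha$ to $\beta$ avoiding $B$. This relation is reflexive, and it is transitive by Lemma 4. Also $\alpha\Rightarrow\beta$ implies $\beta^*\Rightarrow\alpha^*$. Choose a bounded set $S$ such that $\alpha\Rightarrow\beta$ whenever $H-S$ contains a bounded path from $\alpha$ to $\beta$.

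Let $(u,v)$ be a pair outside $S$ that leads to $\alpha$. We claim that it comes from some $\beta$ with $\alpha\Rightarrow\beta$. By the codegree condition and pigeonholing, there are a class $\beta$ and $\Omega(n^3)$ triples $(c,d,e)$ with
$$
uvc,\ vcd,\ ecu\in E,\qquad(c,d)\in\alpha,\qquad(e,c)\in\beta.
$$
In particular, $(u,v)$ comes from $\beta$. By supersaturation, some $c\notin S$ admits $\Omega(n^3)$ choices of $(c',d,e)$ such that both $(c,d,e)$ and $(c',d,e)$ are among these triples. The paths $c'dvc$ and $cuec'$ show that $vcu$ goes from $\alpha$ to $\beta$. This proves the claim.

By reversal, if $(u,v)$ comes from $\beta$, then it leads to some $\alpha$ with $\alpha\Rightarrow\beta$. Moreover, $\beta\Rightarrow\alpha$ whenever $(u,v)$ comes from $\beta$ and leads to $\alpha$. So all classes that $(u,v)$ comes from or leads to are related in both directions.

For an edge $uvw$ outside $S$, the paths $uvw$, $vwu$, $wuv$ now show that the classes associated with $(u,v)$ and with $(v,w)$ are related in both directions. Consequently, a link from $\alpha$ to $\beta$ in $H-S$ gives both $\alpha\Rightarrow\beta$ and $\beta\Rightarrow\alpha$.

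At least one of $\alpha,\beta$ is its own reverse. Together with reversal, this shows that $\emptyset$ supports the type of the link. By Lemma 11, all links have that type. The colours then form three groups with no links between them, contradicting Lemma 5. ∎

Fix this $S$. Let $\chi$ be the colouring of the pairs of $V\setminus S$ given by Lemma 5, with each colour forming its own group.

### 7.2. Four kinds of vertices

Call a vertex an **$i$-switch** if it is $ii$-dense and also $ij$-dense for some $j\ne i$. Every vertex lies in exactly one of the following sets:

- $\Lambda$, the switches;
- $W$, the vertices that are not $ij$-dense for any $i\ne j$;
- $Z$, the vertices that are not $ii$-dense for any $i$;
- $U_i$ for $i=0,1,2$, the vertices that are $ii$-dense and $jk$-dense, and dense in no other way.

By the codegree condition, a vertex of $W$ forms an edge with almost every pair inside each part. A vertex of $U_i$ forms an edge with almost every pair in $V_i\times V_i$ and in $V_j\times V_k$. Almost every vertex of $V_i$ lies in $U_i$.

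**Lemma 13.** *If $v$ is an $i$-switch, then $\{v\}$ supports $\{i,T\}$. If $w\in W$ and $z\in Z$, then $\{w,z\}$ supports $\{i,T\}$ for some $i$.*

*Proof.* Consider the graph of pairs that form an edge with $v$; it has minimum degree at least $m$. We claim that $\Omega(n)$ vertices of $V_i$ have $\Omega(n)$ neighbours both inside and outside $V_i$. Otherwise almost every vertex of $V_i$ is adjacent to almost all or almost none of $V_i$. Since $v$ is an $i$-switch, both kinds occur $\Omega(n)$ times. Counting the edges between the two kinds gives a contradiction.

By supersaturation, for some $j\ne i$ this graph has $\Omega(n^4)$ four-cycles $yay'b$ with $y,y',a\in V_i$ and $b\in V_j$. For almost all of them, the paths $yavy'b$ and $ayvby'$ have good end pairs. They are links from class $i$ to the two classes of colour $T$, and they can be chosen to avoid any bounded set not containing $v$.

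For the second assertion, choose $i$ so that $Y=N(wz)\cap V_i$ has size $\Omega(n)$. As $z$ is not $ii$-dense, it forms an edge with $\Omega(n^2)$ pairs in $Y\times V_j$ for some $j\ne i$. So there are $\Omega(n^3)$ choices of $y,y'\in Y$ and $b\in V_j$ with $zyb,zy'b\in E$. For almost all of them,
$$
x_i\,y\,w\,z\,y'\,b\qquad\text{and}\qquad x_i\,x_i'\,w\,y\,z\,b\,y'
$$
are the required links. ∎

Call the sets $\{v\}$ and $\{w,z\}$ in Lemma 13 **$T$-supports**. The lemma gives $\Lambda\subseteq S$.

A vertex outside $S$ is $ii$-dense exactly when it lies in a pair with $\chi=i$. It is $ij$-dense for some $i\ne j$ exactly when it lies in a pair with $\chi=T$. Both statements follow from Lemma 5. In particular, outside the bounded set $S$ the kind of a vertex is determined by $\chi$, so the sets above are well defined for each $n$.

Every vertex of $N(x_ix_i')$ is $ii$-dense: this follows from genericity inside $S$, and from $\chi$ outside $S$. Since $x_i,x_i'\in U_i$, we obtain
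$$
|U_i|+|W|+|\Lambda|\ge m+2.\tag{3}
$$
Summing over $i$ gives
$$
2|W|+2|\Lambda|-|Z|\ge3m+6-n.\tag{4}
$$
The right side is at least 4 in case (A), and at least 0 in case (B).

**Lemma 14.** *The set $W$ is nonempty. The sets $W,Z,\Lambda$ are bounded, and $|U_i|=m+O(1)$.*

*Proof.* Suppose $W=\emptyset$. In case (B), $\Lambda=\emptyset$, so (3) and (4) force $Z=\emptyset$ and $|U_i|=m+2$ for all $i$. Lemma 7 then gives a Hamilton path, a contradiction.

In case (A), (4) gives $|\Lambda|\ge2$. By Lemmas 11 and 13, $i$-switches exist for only one index $i$, say $0$. The sets $N(x_1x_1')$, $N(x_1x_2)$, $N(x_2x_2')$ avoid the four generic vertices. Since $3m>n-4$, two of them share a vertex $v$.

If $v\in N(x_1x_1')\cap N(x_1x_2)$, then $v\in S$, because $\chi(vx_1)$ cannot be both $1$ and $T$. By genericity, $v$ is a 1-switch. Symmetrically, a vertex of $N(x_1x_2)\cap N(x_2x_2')$ is a 2-switch. In the remaining case $v$ is 11-dense and 22-dense, and as $v\notin W$ it is a 1-switch or a 2-switch. Each case is a contradiction, so $W\ne\emptyset$.

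To bound $W$, we may assume that there is $w\in W\setminus S$. The pairs $wx_j$, $wx_k$, $x_jx_k$ have $\chi$-values $j,k,T$. Their neighbourhoods are disjoint outside $S$, so they cover all but $O(1)$ vertices. A vertex $w'\in W\setminus S$ with $\chi(ww')=i$ lies in none of them. Since $\chi(ww')\ne T$, it follows that $W$ is bounded. The other assertions follow from (3) and (4). ∎

**Lemma 15.** *For each $i$, we have $|U_i|\ge m-|\Lambda\cup Z|$.*

*Proof.* Call a pair inside some $U_i\setminus S$ a *turn* if its $\chi$-value is $T$. Suppose first that a bounded set $S'\supseteq S\cup W\cup Z$ meets all turns, and let $u\in N(x_jx_k)$. If $u\in S'$, then $u$ is $jk$-dense by genericity. If $u\notin S'$, then $\chi(ux_j)=\chi(ux_k)=T$, which forces $u\in U_i$. Thus $N(x_jx_k)\subseteq U_i\cup\Lambda\cup Z$, as required.

Otherwise some part, say $U_0$, contains more than any constant number of disjoint turns. We derive a contradiction by using them to make $U_0$ the smallest part.

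A turn $ab$ in $U_0$ has only $o(n)$ neighbours in $V_0$, because $\chi(ax_0)=0$. By symmetry, we may assume that arbitrarily many disjoint turns have $\Omega(n)$ neighbours in $V_1$. Consider repetitions of the pattern
$$
x_2\ x_1\ a\ b\ x_1\ x_2\ a'\ x_1\ b',\tag{5}
$$
followed by a final $x_2x_1$. Each repetition uses two new turns $ab$ and $a'b'$, and each occurrence of $x_1$ or $x_2$ is a new generic vertex. The first two occurrences of $x_1$ in a repetition are taken from $N(ab)\cap V_1$, and the third from $N(a'b')\cap V_1$.

Every consecutive triple either consists of a turn and one of its neighbours, or consists of a vertex of $U_0$ and a generic pair in $V_1\times V_2$. So this is a path. Each repetition uses $4,3,2$ vertices of $U_0,U_1,U_2$, respectively.

In case (A), we also need a link of type $\{1,2\}$, $\{1,T\}$ or $\{2,T\}$. Take $w\in W$. The sets $N(wx_1)$, $N(wx_2)$, $N(x_1x_2)$ avoid $w,x_1,x_2$, so two of them share a vertex $u$. Up to exchanging the indices 1 and 2 in this paragraph, one of $x_1wux_2$ and $wx_1ux_2$ is a path. It comes from class 1. Since $x_2\in U_2$, it leads to a class of colour $2$ or $T$. This is the required link.

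Now take bounded disjoint paths with three distinguished ends. The first end must be extendable by generic vertices of $V_1$, the second by generic vertices of $V_2$, and the third by generic vertices running cyclically through the three parts. In case (B), use three generic paths. In case (A), extend the link at both ends to obtain two of the distinguished ends, and use a generic path for the remaining one.

Append the unused vertices of $W$ at the first end, with two generic vertices of $V_1$ before and after each. Extend the third end until it can enter (5), either at the first position or at the fifth, according to its cyclic orientation. Then append $M$ further repetitions of (5) and the final pair.

Assign each unused vertex of $\Lambda\cup Z$ to a set $U_i$ for which it is $jk$-dense. Let $r_i$ be the number of unused vertices in the enlarged $U_i$. By Lemma 14, a sufficiently large constant $M$ gives $r_0\le r_1,r_2$, with bounded differences. Extend the first two ends by $r_1-r_0$ and $r_2-r_0$ generic vertices. Lemma 7 covers all remaining vertices by extending the third end. This contradicts the choice of $H$. ∎

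### 7.3. Completing case (A)

Call a bounded system of disjoint paths *balancing* if it covers $W\cup\Lambda\cup Z$ and the numbers of uncovered vertices in $U_0,U_1,U_2$ differ by at most one. By Lemma 7, the uncovered vertices then span a path. So in case (A) it suffices to find one nontrivial balancing path.

If $\Lambda\cup Z=\emptyset$, then (4) and Lemma 15 give $|W|=2$ and $|U_i|=m$ for all $i$. Any edge containing $W$ is balancing.

Assume that $\Lambda\cup Z\ne\emptyset$. Choose $s\in\Lambda$ if possible. Otherwise choose $s\in Z$; in that case (4) gives $|W|\ge3$.

Fix $w\in W$. The sets $N(wx_0),N(wx_1),N(wx_2)$ avoid $w,x_0,x_1,x_2$. Suppose that $u\in N(wx_i)\cap N(wx_j)$ with $i\ne j$. The paths $x_iwu$ and $x_jwu$ come from the classes $i$ and $j$, and lead to a common class. They therefore provide either a link whose type does not contain $T$, or links of both types $\{i,T\}$ and $\{j,T\}$. The generic vertices lie in no $T$-support, so Lemma 11 shows that
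$$
\text{every $T$-support meets }\{w,u\}.\tag{6}
$$

It follows that $u=s$. Otherwise (6) would fail for $\{s\}$ if $s\in\Lambda$, and for $\{w',s\}$ with $w'\in W\setminus\{w,u\}$ if $s\in Z$.

The three neighbourhoods have total size at least $3m$, lie in a set of size $n-4\le3m-2$, and overlap only at $s$. Hence $n=3m+2$, and $s$ lies in all three. As the $x_i$ were generic, we conclude that
$$
N(ws)\text{ contains almost all vertices, for every }w\in W.\tag{7}
$$

Now (6), with $u=s$, gives $\Lambda\subseteq\{s\}$. If there were $z\in Z\setminus\{s\}$, then (4) would give $|W|\ge2$, and $\{w',z\}$ with $w'\in W\setminus\{w\}$ would violate (6). Thus $\Lambda\cup Z=\{s\}$.

Put $e_i=|U_i|-(m-1)$. Lemma 15 gives $e_i\ge0$, and $e_0+e_1+e_2=4-|W|$. Assume that $e_0\ge e_1\ge e_2$, and write $W=\{w_1,w_2,\dots\}$. The sequences below are paths by (7), and each is balancing.

- **$|W|=1$.** By (3), all $e_i=1$. Take $sw_1x_0$.
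- **$|W|=2$.** Here $(e_0,e_1,e_2)$ is $(2,0,0)$ or $(1,1,0)$. Take $w_1sx_0w_2$.
- **$|W|=3$.** Here $(e_0,e_1,e_2)=(1,0,0)$. Let $y$ be generic in $N(w_1w_2)$. Take $w_1w_2ysw_3$, and append $x_0$ if $y\notin U_0$.
- **$|W|=4$.** Here all $|U_i|=m-1$. Relabel so that $N(w_1w_2)\cap U_0$ has size $\Omega(n)$, and let $y$ be generic in this set. There is a vertex $u\in N(w_1w_2)\setminus U_0$. Up to symmetry, there are three cases.
  - If $u\in U_2$, take $uw_1w_2ysw_3x_1x_1'w_4$.
  - If $u=w_3$, take $w_3w_1w_2ysw_4$.
  - If $u=s$, take $w_1w_2sy'w_3w_4$, with $y'$ generic in $N(w_3w_4)$.

This contradiction proves (A).

### 7.4. Completing case (B)

Here it suffices to find a balancing system of at most two paths. We have $S=\emptyset$. There are no links and $W\ne\emptyset$, so Lemma 13 gives $\Lambda=Z=\emptyset$.

Put $e_i=|U_i|-m$. Lemma 15 gives $e_i\ge0$, and $e_0+e_1+e_2+|W|\le6$. Assume that $e_0\ge e_1\ge e_2$. We use two observations about $w,w'\in W$.

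First, if $\chi(ww')=i$, then $N(ww')\subseteq U_i\cup W$, so $ww'x_i\in E$.

Second, if $e_i=0$, then every $w\in W$ lies in a pair of colour $i$ inside $W$. Indeed, $|N(wx_i)|\ge m$ and
$$
N(wx_i)\subseteq(U_i\setminus\{x_i\})\cup\{w'\in W:\chi(ww')=i\}.
$$

**Case $|W|\le2$.** Take a path of $e_0-e_2$ generic vertices of $V_0$ and a path of $e_1-e_2$ generic vertices of $V_1$. Cover $W$ by appending at most one of its vertices to each.

**Case $|W|\in\{3,4\}$.** If $e_0\le1$, cover $W$ by two trivial paths. Otherwise $e_1\le1$. Join $w_1$ to $w_2$ through $e_0\ge2$ generic vertices of $V_0$, and take the rest of $W$ as a trivial path.

**Case $|W|=5$.** Here $e_0\le1$ and $e_1=e_2=0$. Colour 1 has no isolated vertex on $W$, so we may assume $\chi(w_1w_2)=\chi(w_2w_3)=1$. Take $w_1w_2x_1w_3$, together with $w_4w_5$ if $e_0=0$, or with $w_4x_0x_0'w_5$ if $e_0=1$.

**Case $|W|=6$.** All $e_i=0$, so none of the three colours has an isolated vertex on $W$. We claim that some colour contains a graph path on four vertices.

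If not, each colour forms a disjoint union of stars and triangles. Some colour has at least five edges. It is not a spanning star, since the centre would be isolated in the other colours. So it has a triangle as a component. The nine pairs leaving this triangle have the other two colours. But any five edges of $K_{3,3}$ contain a path on four vertices, which proves the claim.

Let $w_1w_2w_3w_4$ be such a graph path, of colour $i$. Then $w_1w_2x_iw_3w_4$ and $w_5w_6$ form a balancing system.

This contradiction proves (B), and completes the proof of Theorem 1. ∎
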